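\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Optimal growth for singularity suppression]{The Optimal Growth Condition for Convection-Induced Singularity Suppression}
\author{Claude}
\date{Autonomous unpublished manuscript}

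\begin{abstract}
We determine how fast the non-linearity in a parabolic PDE on the torus may grow if every incompressible drift with a small enough dissipation time is to prevent blow-up. Iyer, Xu and Zlato\v s obtained suppression from an energy condition and a quadratic bound on the $L^2$ norm of the non-linearity. We replace this bound by a much weaker one in $L^1+H^{-1}$, and show that the result is optimal. A bound in $H^{-\alpha}$, $\alpha\ge0$, suffices if and only if $\alpha\le1$ and the bound grows at most like the power $2-\alpha$ of the $H^1$ norm. For $\alpha<1$, any rate of growth is allowed once the drift is sped up.

As an application, we treat the fully parabolic Keller-Segel system in every dimension $d\ge2$. Stationary cellular flows prevent blow-up for arbitrary smooth data. So does every smooth flow with a small enough dissipation time, provided the oscillation of the initial chemical concentration is below an explicit constant.
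\end{abstract}

\maketitle

\section{Introduction and main results}

Stirring moves a diffusing quantity to small scales, where it is dissipated quickly. If the quantity is also subject to non-linear growth, this can decide between blow-up and global existence. Stabilization of this kind is known for many specific models (see for instance \cite{FKR06,KX16,BH17,FM20,FHXZ21}).

Iyer, Xu and Zlato\v s \cite{IXZ21} found a general principle behind such results, in which the drift enters only through its dissipation time. They make two assumptions on the non-linearity. The first provides an energy estimate that does not depend on the drift. The second is a growth bound that plays no role in the energy balance, and one may ask whether it is needed at all. We show that it can be weakened considerably but not removed, and we find its optimal form.

\subsection*{Suppression of blow-up under natural growth conditions}

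On $\T^d=\R^d/\Z^d$, with $d\ge2$, consider
\begin{equation}\label{e:theta}
 \partial_t\theta+u\cdot\nabla\theta=\Delta\theta+N(\theta)
\end{equation}
with initial data in the space $L^2_0$ of mean-zero $L^2$ functions. The drift $u$ is a prescribed \emph{flow}, by which we mean a divergence-free vector field in $L^\infty((0,\infty)\times\T^d)$. We write $\theta_t=\theta(t,\cdot)$, denote spatial means by a bar, and use $\norm\cdot$ and $\norm\cdot_p$ for the $L^2$ and $L^p$ norms. The space $\dot H^\alpha$ consists of mean-zero distributions and has the norm $\norm{(-\Delta)^{\alpha/2}\varphi}$.

\begin{definition}[\cite{IXZ21}]
Let $\cS_{s,t}$ be the solution operator of
\begin{equation}\label{e:ad}
 \partial_t\varphi+u\cdot\nabla\varphi=\Delta\varphi\,.
\end{equation}
The \emph{dissipation time} $\tau_*(u)$ is the smallest $t$ such that $\norm{\cS_{s,s+t}}_{L^2_0\to L^2_0}\le\frac12$ for all $s\ge0$.
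\end{definition}

Theorem 1.2 in \cite{IXZ21} bounds solutions of \eqref{e:theta} in $L^2$ when $\tau_*(u)$ is small and $N\colon H^1\to L^2_0$ satisfies
\begin{equation}\label{e:old}
 |\langle N(\varphi),\varphi\rangle|\le(1-\epsilon_0)\norm{\nabla\varphi}^2+F(\norm\varphi)\,,
 \qquad
 \norm{N(\varphi)}\le C_0\norm{\nabla\varphi}^2+G_0(\norm\varphi)\,.
\end{equation}
We allow $N$ to be defined on a Borel subset of $\dot H^1$, with mean-zero values in $L^1+\dot H^{-1}$. To make sense of $\langle N(\varphi),\varphi\rangle$, we ask that each $\varphi$ in the domain is bounded or has $N(\varphi)\in\dot H^{-1}$. All maps are assumed Borel measurable. In the following hypotheses, $F\ge0$ and $G\ge1$ are continuous non-decreasing functions on $[0,\infty)$.

\begin{enumerate}
\item[(H1)] For some $\epsilon_0\in(0,1]$ and all $\varphi$ in the domain of $N$,
\[
 \langle N(\varphi),\varphi\rangle\le(1-\epsilon_0)\norm{\nabla\varphi}^2+F(\norm\varphi)\,.
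\]
\item[(H2)] There are $r\in[1,2]$ and a decomposition $N=N_1+N_2$ such that, for all these $\varphi$,
\[
 \norm\varphi\,\norm{N_1(\varphi)}_r+\norm{N_2(\varphi)}_{\dot H^{-1}}^2
 \le G(\norm\varphi)\norm{\nabla\varphi}^2+F(\norm\varphi)\,.
\]
\end{enumerate}

A \emph{solution} will be a distributional solution $\theta\in C([0,T),L^2_0)\cap L^2_{\rm loc}((0,T),\dot H^1)$, with $N(\theta)\in L^1_{\rm loc}((0,T),L^1+\dot H^{-1})$, such that
\begin{equation}\label{e:ei}
 \norm{\theta_t}^2+2\int_s^t\norm{\nabla\theta_\sigma}^2\,d\sigma
 \le\norm{\theta_s}^2+2\int_s^t\langle N(\theta_\sigma),\theta_\sigma\rangle\,d\sigma
 \qquad(0<s<t<T)\,.
\end{equation}
This includes classical solutions, as well as the mild solutions in \cite{IXZ21}.

\begin{theorem}\label{t:main}
There is $c_d>0$, depending only on $d$, with the following property. Assume {\rm(H1)--(H2)}, let $B>0$ and $\eta\in[0,B]$, and define
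\[
 \gamma=\frac d2\Big(\frac1r-\frac12\Big)\,,\qquad
 L=\sup_{y\in[\eta,B]\setminus\{0\}}\frac{F(2y)}{y^2}\,,\qquad
 \lambda=c_d\big(G(2B)\,\tau_*(u)\big)^{-1/(1+\gamma)}\,.
\]
If $\tau_*(u)$ is so small that $\epsilon_0\lambda\ge4L$, then every solution of \eqref{e:theta} with $\norm{\theta_0}\le B$ satisfies
\[
 \norm{\theta_t}\le2\max\big\{\eta,\,Be^{-\epsilon_0\lambda t/4}\big\}\qquad\text{for all }t\in[0,T)\,.
\]
\end{theorem}

The choice $\eta=B$ always gives a uniform bound. If $F(y)=O(y^2)$ as $y\to0$, then $\eta=0$ gives exponential decay. Both conclusions of \cite[Theorem 1.2]{IXZ21} follow, since \eqref{e:old} implies (H2) with $r=2$, $N_2=0$, $G(y)=1+C_0y$, and $F(y)+yG_0(y)$ in place of $F$.

Hypothesis (H2) also admits terms that do not map $H^1$ into $L^2$. Examples are $\beta(\varphi)|\nabla\varphi|^2$ minus its mean, with $\beta$ bounded, and $\nabla\cdot a(x,\varphi,\nabla\varphi)$, with $a$ of linear growth. These are the natural growth rates for quasilinear equations. A linear bound in $H^{-1}$ is among the assumptions that Flandoli, Galeati and Luo \cite{FGL20} use to delay blow-up by a particular transport noise.

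\begin{remark*}
The threshold can improve even when \eqref{e:old} holds. For the parabolic-elliptic Keller-Segel system on $\T^3$ with mass $\bar\rho$ and sensitivity $\chi$, take $N_1(\varphi)=\chi\bar\rho\varphi$ and $N_2(\varphi)=\chi\nabla\cdot(\varphi\nabla\Delta^{-1}\varphi)$. The inequalities $\norm\varphi_3^2\le C\norm\varphi\norm{\nabla\varphi}$ and $\norm{\nabla\Delta^{-1}\varphi}_6\le C\norm\varphi$ give (H1)--(H2) with $r=2$, $G=1$ and $F(y)=C\chi^4y^6+\chi\bar\rho y^2$. The threshold for $\tau_*(u)$ is thus of order $B^{-4}$ for large $B$, while the one in \cite{IXZ21} is of order $B^{-5}$.
\end{remark*}

\subsection*{Optimality of the growth condition}

Let $X$ be one of the spaces $\dot H^{-\alpha}$ or $L^r$, and let $\Phi\colon[0,\infty)\to[1,\infty)$ be continuous and non-decreasing. Consider all $N\colon\dot H^1\to\dot H^{-1}$ that satisfy (H1) and, for some $G$,
\begin{equation}\label{e:growth}
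 \norm{N(\varphi)}_X\le G(\norm\varphi)\,\Phi(\norm{\nabla\varphi})\,.
\end{equation}
We call $(X,\Phi)$ \emph{admissible} if for each such $N$ and each $B$ there is $\tau_0>0$ such that all solutions of \eqref{e:theta} with $\norm{\theta_0}\le B$ and $\tau_*(u)\le\tau_0$ are bounded in $L^2$.

\begin{theorem}\label{t:sharp}
Let $d\ge2$.
\begin{enumerate}
\item[(i)] If $\alpha\in[0,1]$, then $(\dot H^{-\alpha},\Phi)$ is admissible if and only if $\Phi(K)=O(K^{2-\alpha})$ as $K\to\infty$.
\item[(ii)] If $r\in[1,2]$, then $(L^r,\Phi)$ is admissible if and only if $\Phi(K)=O(K^2)$ as $K\to\infty$.
\item[(iii)] If $\alpha>1$, then $(\dot H^{-\alpha},\Phi)$ is never admissible.
\end{enumerate}
\end{theorem}

Necessity in (i) and (ii) comes from the explicit non-linearities
\begin{equation}\label{e:bad}
 N(\varphi)=\norm\varphi^2\varphi+b(\norm{\nabla\varphi})\,\one\cdot\nabla\varphi\,,\qquad\one=(1,\dots,1)\,,
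\end{equation}
with $b$ smooth. They are locally Lipschitz from $\dot H^1$ to $L^2_0$, and they satisfy the first bound in \eqref{e:old} with $\epsilon_0=1$. The last term in \eqref{e:bad} only translates the solution, and Theorem \ref{t:main} applies if $b(K)=O(K)$. But already for $b(K)=K\ln(2+K)$, every smooth datum that blows up without a drift also blows up for some smooth flows with arbitrarily small dissipation times. So the second bound in \eqref{e:old} cannot be relaxed even by a logarithmic factor. The mechanism is a non-linear version of the classical fact that a cross-wind reduces shear dispersion (see \cite{MK99}).

The flows in this example depend on time, and we do not determine the optimal growth for stationary flows alone. However, the restriction on $\Phi$ disappears if we may speed up a given flow.

\begin{theorem}\label{t:fast}
Let $\alpha\in[0,1)$, and let $N\colon\dot H^1\to\dot H^{-\alpha}$ be bounded on bounded sets and satisfy {\rm(H1)}. Let $B>0$, and let $v\in L^\infty((0,\infty),W^{1,\infty}(\T^d))$ be a flow with $2F(2B)\tau_*(v)\le\epsilon_0B^2$. Then there is $A_0$ such that for $A\ge A_0$ and $u(t,x)=Av(At,x)$, every solution $\theta\in C((0,T),\dot H^1)$ of \eqref{e:theta} with $\norm{\theta_0}\le B$ satisfies $\sup_t\norm{\theta_t}\le2B$.
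\end{theorem}

In particular, $v$ can be a stationary cellular flow (see Section \ref{s:periodic}).

\subsection*{The fully parabolic Keller-Segel system}

The main application in \cite{IXZ21}, following \cite{KX16}, is to the parabolic-elliptic Keller-Segel system with $d\in\{2,3\}$. We consider the model in which the fluid also carries the chemoattractant:
\begin{equation}\label{e:ks}
 \partial_t\rho+u\cdot\nabla\rho=\Delta\rho-\chi\nabla\cdot(\rho\nabla c)\,,\qquad
 \partial_tc+u\cdot\nabla c=\Delta c-c+\rho\,.
\end{equation}
(See \cite{Win13} for blow-up in a ball when $u=0$.) Stirring now increases $\nabla c$, and so strengthens the aggregation that it is meant to prevent. The suppression results for \eqref{e:ks} that we know of rely on shear flows. Those in \cite{He18,ZZZ21} are set on $\T\times\R$ and need a smallness condition on $\nabla c_0$, which was recently removed near the Couette flow in \cite{CCWZ26}. He \cite{He25} treats arbitrary data on $\T^3$, with $\bar\rho$ in place of the damping term $c$. He uses time-dependent alternating shears, designed to balance gradient growth against dissipation.

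Our method needs the flux $\rho\nabla c$ only in an energy space, where it can be controlled independently of $u$. Below, $\osc c=\max c-\min c$, and $D(U)$ is the smallest eigenvalue of the effective diffusivity matrix of $U$ (see Section \ref{s:periodic}).

\begin{theorem}\label{t:ks}
Let $d\ge2$, $\chi>0$, and $\rho_0,c_0\in C^\infty(\T^d)$ with $\rho_0\ge0$. In each of the following cases, the solution of \eqref{e:ks} is globally smooth and $\norm{\rho_t-\bar\rho}+\norm{c_t-\bar c_t}$ decays exponentially.
\begin{enumerate}
\item[(a)] We have $\chi\osc c_0<2\pi\sqrt{2/d}$, and $u$ is any smooth flow with $\tau_*(u)\le\tau_0$. Here $\tau_0>0$ depends only on $d$, $\chi\norm{\rho_0}_\infty$ and $\chi\osc c_0$.
\item[(b)] The datum $c_0$ is arbitrary, and $u(x)=\nu U(\nu x)$. Here $U$ is any smooth stationary mean-zero flow with $D(U)\ge D_0(d,\chi,\rho_0,c_0)$, and $\nu\in\N$ is large enough, depending on $U$ and the data.
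\end{enumerate}
In particular, in every dimension and for all such data, some smooth stationary cellular flow prevents blow-up.
\end{theorem}

We do not know whether the condition on $c_0$ in (a) is necessary.

\subsection*{Organization of the paper}
Section \ref{s:bounds} contains the proofs of Theorems \ref{t:main} and \ref{t:fast}. Theorem \ref{t:sharp} is proved in Section \ref{s:blowup} and Theorem \ref{t:ks} in Section \ref{s:ks}. The facts about periodic flows that we use are collected in Section \ref{s:periodic}, which does not depend on the earlier proofs.

\section{Energy bounds for general non-linearities}\label{s:bounds}

The operators $\cS_{s,t}$ preserve the mean and are contractions on every $L^p$, and the Poincar\'e inequality gives $\tau_*(u)<1$. If $w$ solves \eqref{e:ad} with an added forcing $g$ and $w_s=0$, then the energy identity yields
\begin{equation}\label{e:forced}
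 \norm{w_t}^2\le\frac12\int_s^t\norm{g_\sigma}_{\dot H^{-1}}^2\,d\sigma\,.
\end{equation}
Let $P_K$ be the projection onto the Fourier modes $0<|k|\le K$. The following linear estimate trades integrability of the forcing for a gradient bound at a single time.

\begin{lemma}\label{l:linear}
Let $\theta\in C([s,t],L^2)$ solve $\partial_t\theta+u\cdot\nabla\theta=\Delta\theta+f+g$, where $f\in L^1((s,t),L^r)$, $r\in[1,2]$, and $g\in L^2((s,t),\dot H^{-1})$. Then for all $K\ge1$,
\begin{multline*}
 \norm{\theta_t-\bar\theta_t}\le2^{-\lfloor(t-s)/\tau_*(u)\rfloor}\norm{\theta_s-\bar\theta_s}
 +\frac{\norm{\nabla\theta_t}}{2\pi K}\\
 +(3K)^{2\gamma}\int_s^t\norm{f_\sigma}_r\,d\sigma
 +\Big(\frac12\int_s^t\norm{g_\sigma}_{\dot H^{-1}}^2\,d\sigma\Big)^{1/2}\,.
\end{multline*}
\end{lemma}

\begin{proof}
Since $u$ is bounded, distributional solutions are unique in $C([s,t],L^1)$. (Apply the Duhamel formula for the heat equation to a difference of solutions, and use the singular Gronwall lemma.) Hence
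\[
 \theta_t=\cS_{s,t}\theta_s+\int_s^t\cS_{\sigma,t}f_\sigma\,d\sigma+w_t\,,
\]
with $w$ as in \eqref{e:forced}. Apply $P_K$ to this identity. There are at most $(3K)^d$ modes with $|k|\le K$, so the H\"older and Hausdorff-Young inequalities give $\norm{P_K}_{L^r\to L^2}\le(3K)^{2\gamma}$. The modes of $\theta_t$ with $|k|>K$ contribute at most $\norm{\nabla\theta_t}/(2\pi K)$.
\end{proof}

As in \cite{IXZ21}, we now argue separately according to whether the dissipation over a short time interval is large or small.

\begin{proposition}\label{p:step}
Assume the hypotheses of Theorem \ref{t:main}, with $c_d\le\frac18$ small enough, and write $\tau=\tau_*(u)$. Suppose that $\norm{\theta_s}\le y$ for some $y\in[\eta,B]\setminus\{0\}$. Then $\norm{\theta_t}^2\le\frac98y^2$ on $I=[s,s+2\tau]\cap[0,T)$. If $s+2\tau<T$, then also
\begin{equation}\label{e:step}
 \norm{\theta_{s+2\tau}}^2\le(1-\epsilon_0\lambda\tau)y^2\,.
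\end{equation}
\end{proposition}

\begin{proof}
Let $M=G(2B)$, and note that $\lambda\tau\le c_d$ and $M\lambda^{1+\gamma}\tau\le c_d$. As long as $\norm{\theta_t}\le2y$, we have $F(\norm{\theta_t})\le\epsilon_0\lambda y^2/4$. So \eqref{e:ei} and (H1) give
\begin{equation}\label{e:ee}
 \norm{\theta_t}^2+2\epsilon_0\int_{t'}^t\norm{\nabla\theta_\sigma}^2\,d\sigma\le\norm{\theta_{t'}}^2+\epsilon_0\lambda\tau y^2
\end{equation}
for $t'\le t$ in $I$. By continuity, \eqref{e:ee} and the first claim hold on all of $I$.

If $\int_I\norm{\nabla\theta_\sigma}^2\,d\sigma\ge\lambda\tau y^2$, then \eqref{e:step} follows from \eqref{e:ee}. It also follows if $\norm{\theta_{t'}}\le\frac34y$ for some $t'\in I$, because $\frac9{16}+\frac18\le\frac78$. Suppose that neither happens. Then $\lambda>1$ by the Poincar\'e inequality, and there is $t\in[s+\tau,s+2\tau]$ with $\norm{\nabla\theta_t}^2\le\lambda y^2$. Moreover, (H2) shows that
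\[
 \int_I\Big(\frac{3y}4\norm{N_1(\theta_\sigma)}_r+\norm{N_2(\theta_\sigma)}_{\dot H^{-1}}^2\Big)\,d\sigma\le2M\lambda\tau y^2\,.
\]
Lemma \ref{l:linear} with $K=2\sqrt\lambda$ now yields
\[
 \frac34<\frac{\norm{\theta_t}}y\le\frac12+\frac1{4\pi}+CM\lambda^{1+\gamma}\tau+(M\lambda\tau)^{1/2}
 \le\frac58+Cc_d+\sqrt{c_d}\,,
\]
where $C$ depends only on $d$. This is impossible when $c_d$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By induction, $\norm{\theta_{2n\tau}}\le y_n$, where $y_n=\max\{\eta,Be^{-n\epsilon_0\lambda\tau/2}\}$. For $t\in[2n\tau,2(n+1)\tau]$ we therefore have
\[
 \norm{\theta_t}\le\sqrt{9/8}\,y_n\le\sqrt{9/8}\,e^{1/16}\max\{\eta,Be^{-\epsilon_0\lambda t/4}\}\,.\qedhere
\]
\end{proof}

The next proof uses an idea from \cite{CKRZ08,KX16}: one compares with a linear evolution, starting from a time at which the gradient is not large.

\begin{proof}[Proof of Theorem \ref{t:fast}]
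Let $\tau=\tau_*(v)$ and $A\ge32$. Suppose that $\norm{\theta_t}$ first reaches $2B$ at time $t_1$, and let $t_0>0$ be the last earlier time at which it equals $y=\frac32B$. By \eqref{e:ei} and (H1),
\begin{equation}\label{e:ee2}
 y^2<\norm{\theta_t}^2\le y^2+2\int_{t_0}^t\big(F(2B)-\epsilon_0\norm{\nabla\theta_\sigma}^2\big)\,d\sigma
 \qquad(t_0<t\le t_1)\,.
\end{equation}
Letting $t\downarrow t_0$ gives $\epsilon_0\norm{\nabla\theta_{t_0}}^2\le F(2B)$, and taking $t=t_1$ gives $t_1-t_0>\tau$. We work on $I=[t_0,t_0+\tau/A]$. Constants below do not depend on $A$, $t_0$ or $\theta$.

Since $\int_I\norm{\nabla u_t}_\infty\,dt\le C$, we have $\norm{\cS_{s,t}}_{\dot H^1\to\dot H^1}\le C$ for $s<t$ in $I$. Consequently,
\[
 (t-s)\norm{\nabla\cS_{s,t}\varphi}^2\le C\int_s^t\norm{\nabla\cS_{s,\sigma}\varphi}^2\,d\sigma\le C\norm\varphi^2\,.
\]
The same holds for the adjoints, so composition gives $\norm{\cS_{s,t}}_{\dot H^{-1}\to\dot H^1}\le C(t-s)^{-1}$. By interpolation, $\norm{\cS_{s,t}}_{\dot H^{-\alpha}\to\dot H^1}\le C(t-s)^{-(1+\alpha)/2}$. Let $w_t=\theta_t-\cS_{t_0,t}\theta_{t_0}$. As long as $\norm{\nabla w_t}\le1$, we have $\norm{N(\theta_t)}_{\dot H^{-\alpha}}\le C$. The Duhamel formula and continuity in $\dot H^1$ thus show that for large $A$,
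\begin{equation}\label{e:close}
 \sup_{t\in I}\norm{\nabla w_t}\le CA^{-(1-\alpha)/2}\,.
\end{equation}

Now let $\psi_t=\cS_{t_0,t_0+t/A}\theta_{t_0}$ and $Z=\int_0^\tau\norm{\nabla\psi_t}^2\,dt$. Then
\[
 \partial_t\psi+v(At_0+t,\cdot)\cdot\nabla\psi=A^{-1}\Delta\psi=\Delta\psi-(1-A^{-1})\Delta\psi\,.
\]
The first form of this equation gives $\norm{\psi_\tau}^2=y^2-2Z/A$. The second form and \eqref{e:forced} give $\norm{\psi_\tau}\le y/2+\sqrt{Z/2}$. Hence $y/2\le\sqrt{Z/2}+\sqrt{2Z/A}\le\sqrt Z$. This means that the average of $\norm{\nabla\cS_{t_0,t}\theta_{t_0}}^2$ over $I$ is at least $9B^2/(16\tau)$. By \eqref{e:close}, for large $A$ the average of $\norm{\nabla\theta_t}^2$ exceeds $B^2/(2\tau)\ge F(2B)/\epsilon_0$. This contradicts \eqref{e:ee2}.
\end{proof}

\section{Blow-up in flows with small dissipation times}\label{s:blowup}

The main step in the proof of Theorem \ref{t:sharp} concerns \eqref{e:bad}. We assume that $b\ge0$ is smooth, and that for some sequence $K_n\to\infty$,
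\begin{equation}\label{e:b}
 \lim_{n\to\infty}\frac1{K_n}\min_{[K_n,\Lambda K_n]}b=\infty\qquad\text{for every }\Lambda>1\,.
\end{equation}

The equation becomes linear in a moving frame. Let $\psi$ solve \eqref{e:ad} with a smooth drift $v$ and $\psi_0=\theta_0$, and set
\begin{equation}\label{e:ah}
 a(t)=\Big(1-2\int_0^t\norm{\psi_s}^2\,ds\Big)^{-1/2}\,,\qquad
 h(t)=\int_0^tb\big(a(s)\norm{\nabla\psi_s}\big)\,ds\,.
\end{equation}
Then $a'=a^3\norm\psi^2$. So as long as $a$ is finite, the pair
\begin{equation}\label{e:frame}
 \theta(t,x)=a(t)\,\psi(t,x+h(t)\one)\,,\qquad u(t,x)=v(t,x+h(t)\one)
\end{equation}
solves \eqref{e:theta} with $N$ given by \eqref{e:bad}. Since $2\int_0^\infty\norm{e^{t\Delta}\theta_0}^2\,dt=\norm{\theta_0}_{\dot H^{-1}}^2$, the solution with $u=0$ blows up at a finite time $T_0$ exactly when $\norm{\theta_0}_{\dot H^{-1}}>1$.

\begin{proposition}\label{p:blowup}
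Assume \eqref{e:bad} and \eqref{e:b}, and let $\theta_0$ be smooth with $\norm{\theta_0}_{\dot H^{-1}}>1$. For every $T>T_0$ and $\tau>0$, there is a smooth flow $u$ with $\tau_*(u)\le\tau$ for which the smooth solution of \eqref{e:theta} blows up in $L^2$ by time $T$.
\end{proposition}

The flow $v$ will apply a fine shear, wait briefly, and then undo the shear. This has almost no effect on $\psi$. During the wait $\norm{\nabla\psi}$ is large, and the frame moves by half a wavelength before diffusion can act. In the flow $u$ the two shears therefore add up.

For $j\in\{1,\dots,d\}$, let $j'=j+1$ modulo $d$. An \emph{$\epsilon$-pulse in direction $j$} is a flow on a time interval $[s,s+\delta]$ of the form
\[
 u(t,x)=\operatorname{Im}\big(z'(t)e^{2\pi i\nu x_{j'}}\big)e_j\,,\qquad\nu\in\N\,,\quad\nu\ge\frac1\epsilon\,,\quad\nu^2\delta\le\epsilon\,.
\]
Here $z$ is smooth, complex-valued and constant near the endpoints, with $z(s)=0$, $|z|\le2$ and $|z(s+\delta)|\ge1$.

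We will twice compare a solution $\psi$ of \eqref{e:ad} with the solution $\psi^0$ of the transport equation that has the same drift and the same data at time $s$. By \eqref{e:forced} with $g=\Delta\psi^0$,
\begin{equation}\label{e:inviscid}
 \norm{\psi_t-\psi^0_t}^2\le\frac12\int_s^t\norm{\nabla\psi^0_\sigma}^2\,d\sigma\,.
\end{equation}

\begin{lemma}\label{l:pulses}
Let $\ell>0$, and let $\epsilon\in(0,\ell]$ be small enough, depending on $\ell$ and $d$. Suppose that for each integer $m\ge0$ the flow $u$ has an $\epsilon$-pulse starting at time $(3m+1)\ell$, in the direction $j\equiv m\pmod d$, and that $u=0$ at all other times. Then $\tau_*(u)\le3(d+1)\ell$.
\end{lemma}

\begin{proof}
Let $R$ be the solution operator of \eqref{e:ad} across one pulse, and let $f_k(x)=e^{2\pi ik\cdot x}$. The transport equation with data $f_k$ has the solution
\[
 f_k(x)\exp\big(-2\pi ik_j\operatorname{Im}(z(t)e^{2\pi i\nu x_{j'}})\big)\,,
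\]
whose gradient is bounded by $C|k|\nu$. By \eqref{e:inviscid}, its value at time $s+\delta$ is within $C|k|\sqrt\epsilon$ of $Rf_k$ in $L^2$. This value has Fourier support in $k+\nu\Z e_{j'}$, and its coefficient at $k$ is $J_0(2\pi k_j|z(s+\delta)|)$, where $J_0$ is the Bessel function. Let $J$ be the Fourier multiplier with this symbol. If $\nu>2K$, then
\[
 \norm{P_KRP_K-JP_K}_{L^2_0\to L^2_0}\le C_K\sqrt\epsilon\,.
\]
So on $L^2_0$, the operator $\cS_{3m\ell,3(m+1)\ell}=e^{(2\ell-\delta)\Delta}Re^{\ell\Delta}$ is within $2e^{-4\pi^2K^2\ell}+C_K\sqrt\epsilon$ of the multiplier $e^{(3\ell-\delta)\Delta}JP_K$. Choose $K$ and then $\epsilon$ so that this error is at most $1/(10d)$.

We have $|J_0|\le1$, and $|J_0(x)|\le\sqrt{2/(\pi|x|)}\le1/\pi$ for $|x|\ge2\pi$. Every $k\ne0$ has a non-zero coordinate, so the product of $d$ consecutive multipliers has norm at most $1/\pi$. All the operators are contractions, and hence $\cS_{3m\ell,3(m+d)\ell}$ has norm at most $\frac1\pi+\frac1{10}<\frac12$ on $L^2_0$. Every time interval of length $3(d+1)\ell$ contains an interval $[3m\ell,3(m+d)\ell]$, which proves the lemma.
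\end{proof}

\begin{lemma}\label{l:hide}
Suppose that $v$ is smooth on $[0,s]$ and vanishes near time $s$, that $a(s)<\infty$, and that $\psi_s\ne0$. Given $j$ and $\epsilon>0$, one can extend $v$ to an interval $[s,s+\delta]$ on which $a$ is finite, $\psi_t\ne0$, and the flow $u$ in \eqref{e:frame} is an $\epsilon$-pulse in direction $j$, in such a way that
\[
 \norm{\psi_{s+\delta}-e^{\delta\Delta}\psi_s}\le\epsilon\,.
\]
\end{lemma}

\begin{proof}
Let $\varphi=\psi_s$. Since $\norm{\psi_t}$ does not increase, we have $1\le a\le2a(s)$ on $[s,s+\delta]$ for all small $\delta$, whatever the extension.

If $\partial_j\varphi\equiv0$, continue $\psi$ by the heat equation, which determines $a$ and $h$. Let $u$ be any short enough $\epsilon$-pulse in direction $j$, and define $v$ by \eqref{e:frame}. Then $v\cdot\nabla\psi=0$, and we are done.

Assume now that $\partial_j\varphi\not\equiv0$. We take
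\[
 v(t,x)=\zeta'(t)\sin(2\pi\nu x_{j'})e_j\,,\qquad\zeta(s)=0\,,\quad0\le\zeta\le1\,,\quad\int|\zeta'|\,dt\le2\,.
\]
The constants below depend on $\varphi$ and $a(s)$, but not on $\zeta$ or $\nu$. For $i\ne j'$, the derivative $\partial_i\psi$ solves the same equation as $\psi$, so its norm does not increase. The equation for $\partial_{j'}\psi$ has the forcing $-\partial_{j'}v_j\,\partial_j\psi$. It follows that
\begin{equation}\label{e:upper}
 a(t)\norm{\nabla\psi_t}\le C_1\nu\,.
\end{equation}
The transport solution is $\psi^0_t(x)=\varphi(x-\zeta(t)\sin(2\pi\nu x_{j'})e_j)$, and \eqref{e:inviscid} gives
\begin{equation}\label{e:near}
 \norm{\psi_t-\psi^0_t}\le C\nu\sqrt{t-s}\,.
\end{equation}
When $\zeta(t)=1$, we have
\[
 \lim_{\nu\to\infty}\Big\lVert\psi^0_t\Big(\cdot+\frac{e_{j'}}{2\nu}\Big)-\psi^0_t\Big\rVert^2
 =\int_0^1\norm{\varphi(\cdot+2\sin(2\pi y)e_j)-\varphi}^2\,dy>0\,.
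\]
On the other hand, $\norm{\psi_t(\cdot+e_{j'}/(2\nu))-\psi_t}\le\norm{\nabla\psi_t}/(2\nu)$. By \eqref{e:near}, there is $c_1\in(0,C_1)$ such that
\begin{equation}\label{e:lower}
 a(t)\norm{\nabla\psi_t}\ge c_1\nu
\end{equation}
whenever $\zeta(t)=1$, $\nu$ is large, and $\nu^2(t-s)$ is small.

Let $\nu=\lceil K_n/c_1\rceil$, let $b_n$ be the minimum of $b$ on $[c_1\nu,C_1\nu]$, and let $\delta=1/(\nu b_n)$. Then $\nu^2\delta\to0$ as $n\to\infty$, by \eqref{e:b}. For large $n$, pick $\delta'\in(0,\delta/8]$ with $\nu\delta'\max_{[0,C_1\nu]}b\le\frac1{100}$, and write $H(t)=\nu(h(t)-h(s))$.

Let $\zeta$ increase smoothly from $0$ to $1$ inside $(s,s+\delta')$. On this interval $H\in[0,\frac1{100}]$, by \eqref{e:upper}. Keep $\zeta=1$ until the first time $t_1$ at which $H=\frac12$. Meanwhile $H'\ge1/\delta$ by \eqref{e:upper} and \eqref{e:lower}, so $t_1\le s+\delta'+\delta/2$. Finally, let $\zeta$ decrease smoothly to $0$ inside $(t_1,t_1+\delta')$, where $H\in[\frac12,\frac12+\frac1{100}]$, and let it vanish afterwards.

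The flow $u$ in \eqref{e:frame} now has the form of a pulse, with $z'=\zeta'e^{2\pi i\nu h}$. We have $|z|\le2$ and
\[
 |z(s+\delta)|\ge\int_s^{s+\delta}\zeta'\cos(2\pi H)\,dt\ge2\cos\frac\pi{50}>1\,.
\]
Since $\psi^0_{s+\delta}=\varphi$, the remaining claims follow from \eqref{e:near} when $n$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:blowup}]
Let $\ell=\tau/(3(d+1))$, and let $\epsilon$ be small enough for Lemma \ref{l:pulses}. Apply Lemma \ref{l:hide} successively at the times $(3m+1)\ell\le T$, with $j\equiv m\pmod d$, for as long as $a$ remains finite. Set $v=0$ between the pulses. There are at most $n=1+T/\ell$ pulses, their total length is at most $n\epsilon$, and outside them $\norm{\psi_t-e^{t\Delta}\theta_0}\le n\epsilon$.

We have $2\int_0^T\norm{e^{t\Delta}\theta_0}^2\,dt>1$. So for small $\epsilon$, \eqref{e:ah} shows that $a$ cannot be finite on all of $[0,T]$. It blows up at a time $T_1\le T$ that lies outside the pulses constructed so far. As $\psi_{T_1}\ne0$, we get $\norm{\theta_t}\to\infty$ as $t\uparrow T_1$. At the remaining times $(3m+1)\ell\ge T_1$, insert in $u$ time translates of $d$ fixed $\epsilon$-pulses. Then $u$ is smooth and bounded, and $\tau_*(u)\le\tau$ by Lemma \ref{l:pulses}.
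\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
Sufficiency in (ii) is Theorem \ref{t:main} with $N_2=0$. For sufficiency in (i), let $K=1+\norm{\nabla\varphi}$, $N_1(\varphi)=P_KN(\varphi)$ and $N_2=N-N_1$. Then \eqref{e:growth} gives
\[
 \norm{N_1(\varphi)}\le CG(\norm\varphi)K^2\,,\qquad\norm{N_2(\varphi)}_{\dot H^{-1}}\le CG(\norm\varphi)K\,.
\]
So (H2) holds with $r=2$, after $F$ and $G$ are enlarged.

For necessity in (i), suppose that $\Phi(K_n)/K_n^{2-\alpha}\to\infty$ for some $K_n\to\infty$. Choose a smooth $b$ such that $b(K)(1+K)^{1-\alpha}$ lies between $\Phi(K)/2$ and $\Phi(K)$. Then \eqref{e:b} holds because $\Phi$ is non-decreasing. The map \eqref{e:bad} satisfies $\langle N(\varphi),\varphi\rangle=\norm\varphi^4$. It also satisfies \eqref{e:growth}, since $\norm{\one\cdot\nabla\varphi}_{\dot H^{-\alpha}}\le\sqrt d\,\norm\varphi^\alpha\norm{\nabla\varphi}^{1-\alpha}$. By Proposition \ref{p:blowup}, the pair is not admissible. Necessity in (ii) follows from the case $\alpha=0$, as $\norm\cdot_r\le\norm\cdot$.

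For (iii), let $\varphi_n(x)=10\sin(2\pi(x_1-1/n))$ for $n\ge3$. The lines $\R\varphi_n$ are distinct, and $\norm{\varphi_n}_{\dot H^{-1}}>1$. By Section \ref{s:periodic}, there are smooth mean-zero flows $U_n$ such that $u_n(x)=\nu_nU_n(\nu_nx)$ has $\tau_*(u_n)\le1/n$ whenever $\nu_n$ is large. The function $u_n\cdot\nabla\varphi_n$ has Fourier support in $|k|\ge\nu_n-1$, and $L^2$ norm at most $C\nu_n\norm{U_n}_\infty$. Since $\alpha>1$, we can take $\nu_n$ so large that $\norm{u_n\cdot\nabla\varphi_n}_{\dot H^{-\alpha}}\le\norm{\varphi_n}$.

Define $N(\varphi)=\norm\varphi^2\varphi+u_n\cdot\nabla\varphi$ for $\varphi\in\R\varphi_n$, and $N(\varphi)=\norm\varphi^2\varphi$ off these lines. This Borel map satisfies (H1), and \eqref{e:growth} with $\Phi=1$. The solution of $\partial_t\theta=\Delta\theta+\norm\theta^2\theta$ with data $\varphi_n$ stays in $\R\varphi_n$ and blows up. It also solves \eqref{e:theta} with $u=u_n$.
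\end{proof}

\section{Global regularity for fully parabolic chemotaxis}\label{s:ks}

We turn to Theorem \ref{t:ks}. After multiplying $\rho$ and $c$ by $\chi$, we may assume that $\chi=1$. We may also assume that $\rho_0\not\equiv0$, so that $\rho>0$ at positive times. Fix $p\in(\frac d2,d)$ and $\omega\in(0,2\pi/\sqrt p)$. In case (a) we can, and do, choose them so that $\osc c_0\le\omega$. Constants may depend on $d$, $p$ and $\omega$. We will use the Nash-type bound
\begin{equation}\label{e:nash}
 \norm{\cS_{s,t}}_{L^q\to L^\infty}\le C\min\{1,t-s\}^{-d/(2q)}\qquad(1\le q\le\infty)\,,
\end{equation}
in which $C$ does not depend on $u$. (See \cite[Lemma 5.4]{Zla10} and the proof of \cite[Proposition 4.2]{IXZ21} for $q=1,2$, and interpolate.)

We start with a standard continuation criterion for the local smooth solution.

\begin{lemma}\label{l:continue}
If $(\rho,c)$ is smooth on $[0,T)$, with $T<\infty$ and $\sup_t\norm{\rho_t}_p<\infty$, then it extends smoothly past $T$.
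\end{lemma}

\begin{proof}
Pick $q\in(d,\infty)$ with $\frac1p-\frac1q<\frac1d$. With constants that may depend on $u$, $T$ and the solution, heat semigroup estimates give
\begin{align*}
 \norm{\nabla c_t}_q&\le C+C\int_0^t(t-s)^{-1/2}\norm{\nabla c_s}_q\,ds\,,\\
 \norm{\rho_t}_\infty&\le C+C\int_0^t(t-s)^{-\frac12-\frac d{2q}}\norm{u_s+\nabla c_s}_q\norm{\rho_s}_\infty\,ds\,.
\end{align*}
The singular Gronwall lemma bounds first $\norm{\nabla c_t}_q$ and then $\norm{\rho_t}_\infty$. Parabolic regularity then bounds all derivatives.
\end{proof}

Next we prove a local estimate that is independent of the flow, for the quantity
\[
 \cD(t)=\int_{\T^d}\big(\rho^{p-2}|\nabla\rho|^2+\rho^p|\nabla c|^2\big)\,dx\,.
\]
It uses a functional of the form $\int\rho^pw(c)$, as in work on chemotaxis with signal consumption \cite{Tao11,BK17}. Such functionals suit our purpose because the drift does not contribute to their derivative. For case (b) we first subtract from $c$ a function $m$ that carries its initial data. As in \cite{CCWZ26}, this part enters through a time-integrable coefficient.

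\begin{lemma}\label{l:local}
There is $\epsilon_1>0$ such that for all $R,\Gamma$ there are $h\in(0,1]$ and $C_1$, independent of $u$, with the following property. Suppose that the solution is smooth on $[0,s]$ and $\norm{\rho_s}_p\le R$. Suppose also that a smooth function $m$ on $[s,s+1]\times\T^d$ satisfies
\begin{gather}
 \norm{c_s-m_s}_\infty\le\frac\omega2\,,\qquad|\partial_tm+u\cdot\nabla m-\Delta m+m|\le1\,,\label{e:m1}\\
 \norm{f\nabla m_t}^2\le\epsilon_1\norm{\nabla f}^2+g(t)\norm f^2\quad\text{for all }f\in H^1\,,\label{e:m2}
\end{gather}
where $g\ge0$ and $\int_s^{s+1}g\,dt\le\Gamma$. Then the solution is smooth on $[0,s+h]$, and
\begin{equation}\label{e:local}
 \sup_{t\in[s,s+h]}\norm{\rho_t}_p\le C_1\,,\qquad\int_s^{s+h}\cD\,dt\le C_1\,.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\omega_1\in(\omega,2\pi/\sqrt p)$ and $k\in(\sqrt p/2,\pi/\omega_1)$. Let
\[
 z=c-m\,,\qquad w(z)=(\cos kz)^{1-p}\,,\qquad E(t)=\int_{\T^d}\rho^pw(z)\,dx\,.
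\]
We work on a time interval where $|z|\le\omega_1/2$, so that $1\le w\le C$ and $|w'|\le C$. With $X=\nabla\ln\rho$ and $Y=\nabla z$, the equations become
\[
 (\partial_t+u\cdot\nabla)\rho=\nabla\cdot\big(\rho(X-Y-\nabla m)\big)\,,\qquad
 (\partial_t+u\cdot\nabla)z=\Delta z-z+\rho-e\,,
\]
where $|e|\le1$ by \eqref{e:m1}. Integration by parts gives
\[
 E'=\int_{\T^d}\rho^p\Big(-Q+p\big((p-1)wX+w'Y\big)\cdot\nabla m+w'(\rho-z-e)\Big)\,dx\,,
\]
where
\[
 Q=p\big((p-1)wX+w'Y\big)\cdot(X-Y)+(pw'X+w''Y)\cdot Y\,.
\]
If $\beta=k\tan kz$, then $w'=(p-1)\beta w$ and $w''=(p-1)(k^2+p\beta^2)w$. Therefore
\[
 Q=(p-1)w\Big(p\big|X+(\beta-\tfrac12)Y\big|^2+\big(k^2-\tfrac p4\big)|Y|^2\Big)\,,
\]
which is at least a positive multiple of $|X|^2+|Y|^2$. By the Young inequality, there are $\kappa,C_2>0$, depending only on $p$ and $\omega$, such that
\[
 E'+3\kappa\cD\le C_2\int_{\T^d}\big(\rho^p|\nabla m|^2+\rho^p+\rho^{p+1}\big)\,dx\,.
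\]

Let $f=\rho^{p/2}$, so that $\norm{\nabla f}^2\le p^2\cD/4$. For the first term on the right we use \eqref{e:m2}, with $\epsilon_1=\kappa/(p^2C_2)$. For the last one, the Gagliardo-Nirenberg inequality gives
\[
 \int_{\T^d}\rho^{p+1}\,dx\le C\norm{\nabla f}^{d/p}\norm f^{2+(2-d)/p}+C\norm f^{2+2/p}\,.
\]
Since $d/p<2$, we conclude that for some $n=n(d,p)$,
\begin{equation}\label{e:E}
 E'+\kappa\cD\le C_2gE+C(1+E)^n\,.
\end{equation}

Let $E_1=2e^{C_2\Gamma}(w(\omega/2)R^p+1)$. As long as $E\le E_1$, $|z|\le\omega_1/2$ and $t\le s+h$, we obtain from \eqref{e:E} and \eqref{e:nash} that
\[
 E(t)\le e^{C_2\Gamma}\big(w(\omega/2)R^p+Ch(1+E_1)^n\big)\,,\qquad
 \norm{z_t}_\infty\le\frac\omega2+h+Ch^{1-\frac d{2p}}E_1^{1/p}\,.
\]
For small $h$, these are less than $E_1$ and $\omega_1/2$. By continuity and Lemma \ref{l:continue}, the solution and both bounds persist up to time $s+h$. Integrating \eqref{e:E} completes the proof.
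\end{proof}

The dissipation time enters in the next two lemmas. In the first we apply Lemma \ref{l:linear} to a non-linear function of $\rho$, which produces forcing terms in both $L^1$ and $\dot H^{-1}$.

\begin{lemma}\label{l:rho}
If \eqref{e:local} holds and $\tau_*(u)$ is small enough, depending on $h$ and $C_1$, then $\norm{\rho_t-\bar\rho}_p\le1$ for some $t\in[s+h/2,s+h]$.
\end{lemma}

\begin{proof}
Let $\theta=\Theta(\rho)$, where $\Theta(\rho)=\exp(-\rho^p)$. Then
\[
 \partial_t\theta+u\cdot\nabla\theta-\Delta\theta=f+g\,,\qquad
 f=\Theta''(\rho)\nabla\rho\cdot(\rho\nabla c-\nabla\rho)\,,\quad
 g=-\nabla\cdot\big(\Theta'(\rho)\rho\nabla c\big)\,.
\]
As $|\Theta''|+|\Theta'|^2\le C\rho^{p-2}$, we have $\norm{\nabla\theta}^2+\norm f_1+\norm g_{\dot H^{-1}}^2\le C\cD$.

Let $\delta=\sqrt{\tau_*(u)}<h/2$. Averaging over $[s+h/2,s+h]$, we find a time $t$ in this interval with
\[
 \cD(t)+\frac1\delta\int_{t-\delta}^t\cD\,d\sigma\le\frac{4C_1}h\,.
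\]
Lemma \ref{l:linear} on $[t-\delta,t]$, with $r=1$ and $K=\delta^{-1/d}$, shows that
\begin{equation}\label{e:var}
 \norm{\theta_t-\bar\theta_t}\le2^{-\lfloor1/\delta\rfloor}+C(h,C_1)\big(\delta^{1/d}+\delta^{1/2}\big)\,.
\end{equation}
The function $\rho_t$ belongs to the set of $\varrho\ge0$ with $\norm\varrho_p\le C_1$ and $\norm{\nabla\varrho^{p/2}}^2\le p^2C_1/h$. This set is compact in $L^p$, by the Rellich theorem. The variance of $\Theta(\varrho)$ is continuous on it and vanishes only at constants. So the variance has a positive minimum on the subset where $\norm{\varrho-\bar\varrho}_p\ge1$. For small $\delta$, \eqref{e:var} excludes $\rho_t$ from this subset.
\end{proof}

\begin{lemma}\label{l:c}
Let $\eta>0$, and let $\tau_*(u)$ be small enough, depending on $\eta$, $C_1$ and $\osc c_0$. If $t\ge\sqrt{\tau_*(u)}$ and $\norm{\rho_\sigma}_p\le C_1$ for $\sigma\in[0,t]$, then $\norm{c_t-\bar c_t}_\infty\le\eta$.
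\end{lemma}

\begin{proof}
The function $z=c-\bar c$ satisfies
\begin{equation}\label{e:z}
 z_t=e^{s-t}\cS_{s,t}z_s+\int_s^te^{\sigma-t}\cS_{\sigma,t}(\rho_\sigma-\bar\rho)\,d\sigma\,.
\end{equation}
Taking $s=0$ and using \eqref{e:nash}, we see that $|z|\le\osc c_0+CC_1$ up to time $t$. Now let $\delta=\sqrt{\tau_*(u)}$ and $s=t-\delta$. In the first term of \eqref{e:z}, use the dissipation time on the first half of $[s,t]$ and \eqref{e:nash} on the second half. This gives
\[
 \norm{z_t}_\infty\le C\delta^{-d/4}2^{-\lfloor1/(2\delta)\rfloor}(\osc c_0+C_1)+CC_1\delta^{1-\frac d{2p}}\,,
\]
and the right-hand side tends to $0$ with $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ks}]
Let $R=\norm{\rho_0}_\infty+1$. Let $\Gamma=0$ in case (a), and $\Gamma=1+(\sum_k|\hat c_0(k)|)^2$ in case (b). Take $h$ and $C_1$ from Lemma \ref{l:local}. We will need $\tau=\tau_*(u)$ to be small in terms of $R$, $h$, $C_1$ and $\osc c_0$. None of these depends on $U$, so in case (b) this follows from Proposition \ref{p:hom}(i) once $D_0$ is large.

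The hypotheses of Lemma \ref{l:local} hold at $s=0$. In case (a) we take $m=e^{-t}(\max c_0+\min c_0)/2$, and in case (b) we take $m$ from Proposition \ref{p:hom}(ii). Lemmas \ref{l:rho} and \ref{l:c} then give $t_1\in[h/2,h]$ with $\norm{\rho_{t_1}}_p\le R$ and $\norm{c_{t_1}-\bar c_{t_1}}_\infty\le\omega/2$. So Lemma \ref{l:local} applies again at $s=t_1$, with $m=e^{t_1-t}\bar c_{t_1}$. Each repetition advances time by at least $h/2$. Hence the solution is globally smooth, and $\norm{\rho_t}_p\le C_1$ for all $t$.

It remains to prove the decay. Let $\phi=\rho-\bar\rho$ and $z=c-\bar c$. By Lemma \ref{l:c}, we may assume that $|z|\le\eta$ for $t\ge1$, where $\eta\le\frac12$ will be chosen in terms of $R$ and $C_1$. Let
\[
 \cE=\norm\phi^2+2\norm{\phi z}^2+(1+\bar\rho^2)\norm z^2\,,\qquad
 \cD_0=\norm{\nabla\phi}^2+\norm{\phi\nabla z}^2+\norm{\nabla z}^2\,.
\]
From \eqref{e:ks} we get
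\begin{align*}
 \partial_t\norm\phi^2&\le-\norm{\nabla\phi}^2+2\norm{\phi\nabla z}^2+2\bar\rho^2\norm{\nabla z}^2\,,\\
 \partial_t\norm z^2&\le-2\norm{\nabla z}^2+\norm\phi^2\,,\\
 \partial_t\norm{\phi z}^2&=-2\int_{\T^d}\Big(\nabla(\phi z^2)\cdot(\nabla\phi-\rho\nabla z)+\nabla(\phi^2z)\cdot\nabla z-\phi^2z(\phi-z)\Big)\,dx\\
 &\le-2\norm{\phi\nabla z}^2+C\eta\cD_0\,.
\end{align*}
In the last step we used $\int|\phi|^3\le\norm\phi_p\norm\phi_{2p/(p-1)}^2\le C\norm{\nabla\phi}^2$, which holds because $p>d/2$. For small $\eta$ it follows that $\cE'+\frac12\cD_0\le C\cE$. So for $s\ge1$,
\begin{equation}\label{e:d1}
 \cE(s+\tau)+\frac12\int_s^{s+\tau}\cD_0\,dt\le e^{C\tau}\cE(s)\,.
\end{equation}
On the other hand, \eqref{e:forced} and \eqref{e:z} give
\[
 \norm{\phi_{s+\tau}}^2\le\frac12\norm{\phi_s}^2+\int_s^{s+\tau}\norm{\rho\nabla z}^2\,dt\,,\qquad
 \norm{z_{s+\tau}}^2\le\frac12\norm{z_s}^2+2\int_s^{s+\tau}\norm\phi^2\,dt\,.
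\]
Since $2\norm{\phi z}^2\le\frac12\norm\phi^2$, these imply $\cE(s+\tau)\le\frac34\cE(s)+C_3\int_s^{s+\tau}\cD_0\,dt$. Together with \eqref{e:d1}, we obtain
\[
 (1+2C_3)\,\cE(s+\tau)\le\Big(\frac34+2C_3e^{C\tau}\Big)\cE(s)\,.
\]
For small $\tau$, this and the bound $\cE'\le C\cE$ show that $\cE$ decays exponentially. The final assertion of the theorem follows from (b) and Example \ref{x:cell}.
\end{proof}

\section{Periodic flows with small cells}\label{s:periodic}

Let $U$ be a smooth stationary mean-zero flow on $\T^d$, and let $\mathcal L=-\Delta+U\cdot\nabla$. The correctors $\xi_i$ are the mean-zero solutions of $\mathcal L\xi_i=-U_i$. The \emph{effective diffusivity matrix} is
\[
 \mathsf D_{ij}=\int_{\T^d}(e_i+\nabla\xi_i)\cdot(e_j+\nabla\xi_j)\,dx\,,
\]
and $D(U)\ge1$ is its smallest eigenvalue.

The next result rests on the classical two-scale expansion \cite{BLP78}. Part (i) is a standard consequence of homogenization, included for completeness. For symmetric flows, bounds with explicit cell sizes can be found in \cite{IXZ21,IZ22}. The point of part (ii) is that the bound on $\int g$ does not involve $U$.

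\begin{proposition}\label{p:hom}
Let $c_0\in C^\infty(\T^d)$ and $\epsilon_1,\omega>0$. For all large $\nu\in\N$, the flow $u(x)=\nu U(\nu x)$ has the following properties.
\begin{enumerate}
\item[(i)] $\tau_*(u)\le2/D(U)$.
\item[(ii)] There is a smooth $m$ that satisfies \eqref{e:m1}--\eqref{e:m2} with $s=0$ and
\[
 \int_0^1g\,dt\le1+\Big(\sum_k|\hat c_0(k)|\Big)^2\,.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Since $-\int U_j\xi_i=\int\xi_i\mathcal L\xi_j$, the symmetric part of the matrix $\delta_{ij}-\int U_j\xi_i$ is $\mathsf D$. Let $\xi_{ij}$ solve
\[
 \mathcal L\xi_{ij}=2\partial_j\xi_i-U_j\xi_i+\int_{\T^d}U_j\xi_i\,dx\,.
\]
Given a smooth solution of $\partial_t\mu=\mathsf D_{ij}\partial_{ij}\mu$ (repeated indices are summed), define
\[
 \mu^\nu=\mu+\nu^{-1}\xi_i(\nu x)\,\partial_i\mu+\nu^{-2}\xi_{ij}(\nu x)\,\partial_{ij}\mu\,.
\]
The terms of order $\nu$ and $1$ in $(\partial_t+u\cdot\nabla-\Delta)\mu^\nu$ cancel, by the equations for $\xi_i$, $\xi_{ij}$ and $\mu$. So uniformly on $[0,2]\times\T^d$,
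\begin{equation}\label{e:twoscale}
 (\partial_t+u\cdot\nabla-\Delta)\mu^\nu=O(\nu^{-1})\,,\qquad\mu^\nu-\mu=O(\nu^{-1})\,.
\end{equation}

(i) Let $\cS_t=\cS_{0,t}$, $t_1=1/D(U)$ and $\lambda_k=4\pi^2k\cdot\mathsf Dk$. By \eqref{e:twoscale} and the maximum principle, $\cS_te^{2\pi ik\cdot x}\to e^{-\lambda_kt}e^{2\pi ik\cdot x}$ uniformly for $t\le2$, as $\nu\to\infty$. Let $K=t_1^{-1/2}$. For large $\nu$, we then have $\norm{\cS_tP_K}_{L^2\to L^2}\le\frac14$ for all $t\in[t_1,2t_1]$.

Now let $\varphi\in L^2_0$ with $\norm\varphi=1$. The adjoint $\cS_t^*$ is the solution operator for $-u$, so the energy identity gives $t\in[t_1,2t_1]$ with $\norm{\nabla\cS_t^*\varphi}\le K$. Hence
\[
 \norm{\cS_{2t_1}^*\varphi}\le\norm{\cS_t^*\varphi}\le\norm{P_K\cS_t^*\varphi}+\frac1{2\pi}\le\frac12\,.
\]
As $u$ is stationary, this proves (i).

(ii) Take $\mu_0=c_0$ and $m=e^{-t}\mu^\nu$. For large $\nu$, \eqref{e:m1} follows from \eqref{e:twoscale}. Moreover,
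\[
 \nabla m=e^{-t}\big(e_i+\nabla\xi_i(\nu x)\big)\partial_i\mu+O(\nu^{-1})\,.
\]
So $\nabla m$ is bounded uniformly in $\nu$, and the average of $|\nabla m_t|^2$ over any period cube $Q$ of side $1/\nu$ is at most $\norm{\mathsf D^{1/2}\nabla\mu_t}_\infty^2+O(\nu^{-1})$. Split $f\in H^1$ into its mean over $Q$ and the remainder, and apply the Poincar\'e inequality to the latter. For large $\nu$ this gives
\[
 \int_Qf^2|\nabla m_t|^2\,dx\le\frac C{\nu^2}\int_Q|\nabla f|^2\,dx+g(t)\int_Qf^2\,dx\,,\qquad
 g(t)=1+2\norm{\mathsf D^{1/2}\nabla\mu_t}_\infty^2\,.
\]
Summing over the cubes proves \eqref{e:m2}. Finally,
\[
 \norm{\mathsf D^{1/2}\nabla\mu_t}_\infty\le\sum_{k\ne0}|\hat c_0(k)|\sqrt{\lambda_k}\,e^{-\lambda_kt}\,,
\]
and each function $\sqrt{\lambda_k}\,e^{-\lambda_kt}$ has norm $1/\sqrt2$ in $L^2(0,\infty)$. The Minkowski inequality yields the bound on $\int g$.
\end{proof}

\begin{example}\label{x:cell}
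For $d=2$, the cellular flow $U=\nabla^\perp(\sin2\pi x_1\sin2\pi x_2)$ has $D(AU)\to\infty$ as $A\to\infty$ \cite{FP94}. For $d=3$, the same holds by \cite{RZ07} for the cellular flow
\[
 U=(W'\partial_1V,\,W'\partial_2V,\,8\pi^2WV)\,,\qquad V=\cos2\pi x_1\cos2\pi x_2\,,\quad W=\sin2\pi x_3\,.
\]
These are the two examples that close \cite{IXZ21}. The statements there concern the diagonal entries of $\mathsf D$, and the other entries vanish by reflection symmetry. For $d\ge4$, split the coordinates into groups of two or three, and let one of these flows act on each group. The matrix $\mathsf D$ is then block diagonal, so again $D(AU)\to\infty$.
\end{example}

\end{document}
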